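\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cM}{\mathcal M}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cW}{\mathcal W}\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathsf H}\newcommand{\sK}{\mathsf K}\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}\newcommand{\se}{\mathsf e}\newcommand{\sm}{\mathsf m}

\title{A Breuer--Major Theorem for the KPZ Equation}
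\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the intermediate disorder limit of the $(1+1)$-dimensional directed polymer in an environment $f(X)$. Here $X$ is a Gaussian field with long-range correlations in space and time, $f$ is a measurable function with finite moments, and the Breuer--Major condition holds, so that the environment rescales to white noise. The limit is the KPZ equation when finitely many explicit coefficients vanish. Otherwise renormalisation creates a fractional Gaussian or Hermite noise of lower rank, which outside borderline cases replaces the white noise and changes the temperature exponent. If $\beta$ is the parabolic decay exponent of the correlations, KPZ universality holds for $\beta>2$, and for $\beta>1$ if $f$ is even or odd. Both thresholds are sharp. For every $\beta$, universality can be restored by counterterms that are Hermite polynomials of $X$. The proof combines a renormalisation group flow, a Breuer--Major inequality for local functionals, and a rough path estimate for the transfer operators.
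\end{abstract}

\noindent\emph{Key words and phrases.} Breuer--Major theorem, KPZ equation, directed polymers, long-range dependence, Hermite rank, renormalisation.

\noindent\emph{2020 Mathematics Subject Classification.} 60F17, 60H17, 60K37, 60L20.

\tableofcontents

\section{Introduction}

A central limit theorem for a random field need not pass to the equations that the field drives. For functions of long-range dependent Gaussian fields, the relevant central limit theorem is that of Breuer and Major \cite{BM}. We state it in parabolic scaling, writing $z=(t,x)$ and $\phi_\eps(z)=\phi(\eps^2t,\eps x)$. The Hermite polynomials $H_q$ are monic.

\begin{theorem}[Breuer--Major]\label{t:BM}
Let $X$ be a centred stationary Gaussian field on $\Z^2$ with unit variance and covariance $\rho\in\ell^d(\Z^2)$, where $d\ge1$. Let $f=\sum_{q\ge d}a_qH_q$ be square integrable. Then, jointly in law for $\phi\in C_c^\infty(\R^2)$,
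\[
\eps^{3/2}\sum_z\phi_\eps(z)f(X(z))\Longrightarrow\sigma\xi(\phi),\qquad \sigma^2=\sum_z\E[f(X(0))f(X(z))],
\]
where $\xi$ is space-time white noise.
\end{theorem}

For sequences, functional versions are proved in \cite{NN,MPZ,BH}. Elad Altman, Klose and Perkowski \cite{EKP} lifted the theorem to rough paths. Differential equations driven by $f(X)$ therefore converge to equations driven by Brownian motion, with a deterministic drift correction. The next question is whether this universality extends to singular stochastic PDEs, for which the KPZ equation is the basic test case. We answer it for the directed polymer.

\paragraph{Main result.}
Put $\|(t,x)\|=|t|^{1/2}+|x|$, and use the same notation for frequencies $\theta=(\theta_0,\theta_1)$. We assume the following throughout.
\begin{enumerate}[label=(A\arabic*)]
\item The field $X$ is centred, stationary and Gaussian with unit variance. Its covariance $\rho(z)=\int_{[-\pi,\pi]^2}e^{i\theta\cdot z}s(\theta)\,d\theta$ is even in $x$, and $c\le s(\theta)\le C\|\theta\|^{\beta-3}$ for some $c,C>0$ and $\beta\in(0,3)$.
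\item The measurable functions $f,f_2,f_3$ have all moments under $\mathcal N(0,1)$, and $f$ has Hermite rank at least $d$, where $d\beta>3$.
\end{enumerate}
The model case is $\rho(z)\approx\|z\|^{-\beta}$, for which $d\beta>3$ is exactly the Breuer--Major condition. In general $d\ge2$ and $s\in L^{d/(d-1)}$, so $\rho\in\ell^d$ by the Hausdorff--Young inequality.

Let $S$ be the random walk with steps $0,1,-1$ of probabilities $\frac12,\frac14,\frac14$. Let $P(t,x)$ be its transition kernel for $t\ge1$, and set $P(t,x)=0$ for $t\le0$. With $\sH_\lambda=\lambda f+\lambda^2f_2+\lambda^3f_3$, the partition function from $z'=(t',x')$ to $z=(t,x)$ is
\[
Z(z,z')=\mathbf E\Big[\exp\Big(\sum_{t'<u\le t}\sH_\lambda(X(u,S_u))\Big)\mathbf 1_{S_t=x}\,\Big|\,S_{t'}=x'\Big],
\]
where $\mathbf E$ averages over the walk only. The usual polymer has $f_2=f_3=0$.

Fix a smooth $\chi:\R^2\to[0,1]$ that is even in each variable, equals one on $[-\frac12,\frac12]^2$, and is supported in $(-1,1)^2$. Set $\chi_\ell(z)=\chi(t/\ell^2,x/\ell)$ and $K_\ell=P\chi_\ell$. Write $e^{\sH_\lambda}=1+\sum_{k\ge1}\lambda^kF_k$. For $k=2,3$, with $z_1=0$, define
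\begin{equation}\label{e:gamma}
\gamma_k^\ell(u)=\sum_{m\ge1}\ \sum_{k_1+\dots+k_m=k}\ \sum_{z_2,\dots,z_m}\ \prod_{i<m}K_\ell(z_i-z_{i+1})\ \E\prod_{i\le m}F_{k_i}(X(z_i)+u).
\end{equation}
This is the contribution of order $\lambda^k$ to the growth rate of $Z$ from scales below $\ell$, when the field is shifted by the constant $u$. Let $\gamma^\ell_{k,n}$ be its $n$-th Taylor coefficient at $u=0$, and put
\[
\cR_k=\{n\ge0:\ k+n\beta\le4\}.
\]
Lemma~\ref{l:coef} shows that $\gamma_{k,n}=\lim_{\ell\to\infty}\gamma^\ell_{k,n}$ exists for $n\in\cR_k$. Define
\begin{equation}\label{e:alpha}
\alpha=\max\Big(\Big\{\frac12\Big\}\cup\Big\{\frac{4-n\beta}{2k}:\ k\in\{2,3\},\ n\in\cR_k\setminus\{0\},\ \gamma_{k,n}\ne0\Big\}\Big).
\end{equation}
Let $\cM$ be the set of pairs $(k,n)$ in \eqref{e:alpha} that attain the maximum. It is empty exactly when all the $\gamma_{k,n}$ with $n\ge1$ vanish. Only when $\cM\neq\emptyset$ do we also assume:
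\begin{enumerate}[label=(A\arabic*),start=3]
\item $\eps^{3-\beta}s(\eps^2\theta_0,\eps\theta_1)\to s_\infty(\theta)$ for almost every $\theta\in\R^2$, and $s_\infty\ne0$.
\end{enumerate}
For example, a multiple of $(|1-e^{i\theta_0}|^2+|1-e^{i\theta_1}|^4)^{(\beta-3)/4}$ satisfies (A1) and (A3). Let $\cX$ be the generalised Gaussian field with spectral density $s_\infty$, independent of $\xi$, and let $\cX^{\diamond n}$ be its Wick powers. Given $\hat\lambda\ge0$, the limiting noise is $\zeta=\zeta_1+\zeta_2+\zeta_3$, where
\begin{equation}\label{e:zeta}
\zeta_1=\mathbf 1_{\alpha=1/2}\,\hat\lambda\sigma\xi,\qquad \zeta_k=\sum_{n:\,(k,n)\in\cM}\hat\lambda^k\gamma_{k,n}\cX^{\diamond n}\quad(k=2,3).
\end{equation}

We define the fundamental solution of
\begin{equation}\label{e:SHE}
\partial_t\cZ=\tfrac14\partial_x^2\cZ+\zeta\cZ
\end{equation}
by its perturbation series. Let $\cP$ be the heat kernel of $\frac14\partial_x^2$, extended by zero to $t\le0$, and let $\cP_\delta=\cP(1-\chi_\delta)$. Let $\zeta_4$ be the constant $-\mathbf 1_{\alpha=1/2}\E[\zeta_2\cdot((\cP_\delta\chi_1)*\zeta_2)]$, and let $\zeta_k=0$ for $k\ge5$. Multiplying kernels as operators, set
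\begin{equation}\label{e:series}
\cZ=\sum_{k\ge0}\cZ^k,\qquad \cZ^k=\lim_{\delta\to0}\sum_{m\ge0}\ \sum_{k_1+\dots+k_m=k}\cP_\delta\,\zeta_{k_1}\cP_\delta\cdots\zeta_{k_m}\cP_\delta .
\end{equation}
For $\cM=\emptyset$ this is the Wiener chaos expansion of the It\^o solution. For $\alpha>\frac12$ it involves no renormalisation. Let $\R^4_\uparrow=\{(z,z'):t>t'\}$.

\begin{theorem}[Breuer--Major theorem for directed polymers]\label{t:main}
Assume \textup{(A1)} and \textup{(A2)}, and also \textup{(A3)} if $\cM\ne\emptyset$. Let $\lambda=\lambda_\eps\ge0$ satisfy $\lambda\eps^{-\alpha}\to\hat\lambda\in[0,\infty)$. The limits in \eqref{e:series} exist in every $L^p$, and the series converges locally uniformly, almost surely. There are constants $C_\eps=\gamma_{2,0}\lambda^2+\gamma_{3,0}\lambda^3+c_\eps\lambda^4$ such that the linear interpolation of
\[
\cZ_\eps(z,z')=\eps^{-1}e^{-C_\eps(t-t')/\eps^2}\,Z\big((t/\eps^2,x/\eps),(t'/\eps^2,x'/\eps)\big)
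\]
converges in law to $\cZ$ in $C(\R^4_\uparrow)$, with the topology of locally uniform convergence.
\end{theorem}

We say that \emph{KPZ universality holds} if, whenever $\lambda\eps^{-1/2}\to\hat\lambda\in[0,\infty)$, there are constants $C_\eps$ for which $\log\cZ_\eps$ converges in this sense to the narrow wedge Cole--Hopf solutions of
\[
\partial_th=\tfrac14\partial_x^2h+\tfrac14(\partial_xh)^2+\hat\lambda\sigma\xi .
\]

\begin{corollary}\label{c:main}
KPZ universality holds if $\cM=\emptyset$, and it fails if $\alpha>\frac12$ and \textup{(A3)} holds. In particular:
\begin{enumerate}[label=(\roman*)]
\item For the usual polymer it holds if $\beta>2$. It also holds if $\beta>1$ and $f$ is even or odd.
\item For every $f$ and $\beta$ with $d\beta>3$, it holds for suitable polynomials $f_2$ and $f_3$ of degrees at most $2/\beta$ and $1/\beta$.
\item The thresholds in \textup{(i)} are sharp. Assume \textup{(A3)} and $f_2=f_3=0$. If $f=H_d+H_{d+1}$ and $3/d<\beta<2$, then $\alpha=1-\beta/4$ and $\zeta$ is a multiple of the Gaussian field $\cX$. If $f=H_d$ and $3/d<\beta<1$, then $\alpha=1-\beta/2$ and $\zeta$ is a multiple of the Rosenblatt field $\cX^{\diamond2}$. At $\beta=2$ and $\beta=1$ respectively, these noises appear together with $\xi$.
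\end{enumerate}
\end{corollary}

\begin{remark}[The mechanism]
At scale $L$, the slowly varying part $u$ of the field has size $L^{-\beta/2}$. Smaller scales turn it into a potential $\sum\lambda^k\gamma_{k,n}u^n$, which acts for a time $L^2$. The term $(k,n)$ thus has strength $\lambda^kL^{2-n\beta/2}$, while the white noise has strength $\lambda L^{1/2}$. The exponent $\alpha$ records which of them first reaches order one. For rough paths the analogue of $\gamma_2$ is the drift correction of \cite{EKP}. It has a bounded prefactor, so its fluctuations average out. In the KPZ scaling its prefactor is $\eps^{-1}$.
\end{remark}

\begin{remark}[Scope]
No smoothness of $f$ is assumed, and $\E Z$ may be infinite, as it is for $f=H_3$. Part (i) covers $|x|-\sqrt{2/\pi}$ and centred indicators of $\{|x|>a\}$ in their whole Breuer--Major range $\beta>3/2$. The lower bound on $s$ serves to smooth $f$, and reflection symmetry removes the shear found in \cite{HS}. We do not treat $d\beta\le3$, nor the bare hypothesis $\rho\in\ell^d$.
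\end{remark}

\paragraph{Discussion and relation to the literature.}
For independent environments the KPZ limit is due to Alberts, Khanin and Quastel \cite{AKQ}; see also \cite{CSZ}. The closest results with dependence in both space and time are those of Hairer and Shen \cite{HS}, for the KPZ equation on the circle, and Parekh \cite{Par}, for lattice polymers in an integrated topology. Both allow non-Gaussian noise and assume a finite range of dependence. Hairer and Shen expect polynomial decay with a sufficiently high power to be enough. For Gaussian subordinated environments, Corollary~\ref{c:main} identifies the exact powers. The general criteria for convergence of models in \cite{CH,LOTT,HSt} renormalise by constants, and part (iii) shows that constants do not suffice throughout the Breuer--Major range.

Limits with correlated noise have been obtained when the environment itself rescales to that noise. See \cite{Rang,RSW,SSSX,Deya} for polymers, \cite{GB,Lec} for static potentials, and \cite{GT} for reaction-diffusion equations. In Theorem~\ref{t:main} the environment always rescales to white noise, and any correlated noise in the limit is produced by renormalisation. The instability of the Hermite rank under perturbations is familiar in statistics \cite{BT}.

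\paragraph{Strategy of proof.}
We expand $Z$ in powers of $\lambda$. There are three steps.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Moment bounds.} We integrate out the kernel $P$ scale by scale, following Kupiainen \cite{Kup} and Duch \cite{Duch}. Each increment of the effective potential is a local functional of the field. The new ingredient is Lemma~\ref{l:sum}: sums of such functionals show square root cancellation, up to finitely many low-order chaos components. These components give the $\gamma_{k,n}$. Spectral gap inequalities are used for renormalised products in \cite{LOTT,HSt}. Here the inequality is available only in a norm adapted to $X$, and we iterate it to detect the Hermite rank.
\item \emph{Resummation.} The transfer operators satisfy Chen's relation. An argument in the style of Lyons' extension theorem \cite{Lyons,GuTi}, with the weights of \cite{HL}, bounds $Z$ at complex temperature in terms of its first four orders. Cauchy's estimate then controls all orders.
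\item \emph{Identification.} Each order converges, by induction along the same flow.
\end{enumerate}

\paragraph{Organisation of the article.}
Section~\ref{s:prelim} proves the summation lemma. Section~\ref{s:tight} contains steps (1) and (2), and Section~\ref{s:fdd} contains step (3) and the proof of Theorem~\ref{t:main}. Corollary~\ref{c:main} is proved in Appendix~\ref{a:cor}.

\section{Preliminaries and auxiliary results}\label{s:prelim}

\subsection{Notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, with $2\le p<\infty$. Implicit constants never depend on $\eps$ or on a scale, and $\kappa>0$ denotes a small exponent. A \emph{box of size $\ell$} is a translate of $[-\ell^2,\ell^2]\times[-\ell,\ell]$, and $CB$ is the concentric box of size $C\ell$. For a kernel $W$ and a field $F$ we put
\[
W(\phi,\psi)=\sum_{z,z'}\phi(z)W(z,z')\psi(z'),\qquad F(\phi)=\sum_zF(z)\phi(z).
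\]
In products of kernels, a field acts by multiplication and a function of $z-z'$ by convolution. With $\nabla$ denoting forward differences, complex test functions are measured by
\[
|h|_\ell=\max_{0\le i,j\le2}\ell^{2i+j}\sup|\nabla_t^i\nabla_x^jh|,\qquad \ell\ge1 .
\]
This norm increases with $\ell$, and $|hh'|_\ell\lesssim|h|_\ell|h'|_\ell$. The plane wave $e_\theta(z)=e^{i\theta\cdot z}$ has $|e_\theta|_\ell\lesssim(1+\ell\|\theta\|)^6$. A pair $(\phi,\psi)$ is \emph{$\ell$-admissible} if $|\phi|_\ell,|\psi|_\ell\lesssim1$ and one of the two is supported in a box of size $C\ell$.

Let $\se_A(z)=t^{-1/2}e^{-A|x|/\sqrt t}$ for $t>0$, and let it be zero otherwise. In the formula $P(t,x)=\frac1{2\pi}\int_{-\pi}^\pi\cos^{2t}(y/2)e^{iyx}dy$, shift the contour by $\pm iA/\sqrt t$. This gives, for all $i,j,A$,
\begin{equation}\label{e:heat}
|\nabla_t^i\nabla_x^jP(z)|\lesssim t^{-i-j/2}\se_A(z),\qquad t\ge1 .
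\end{equation}
We also use the local limit theorem $\eps^{-1}P(t/\eps^2,x/\eps)\to\cP(t,x)$. Call $Q$ an \emph{$\ell$-kernel} if it is supported in a box of size $C\ell$ and $|\nabla_t^i\nabla_x^jQ|\lesssim\ell^{-1-2i-j}$ for all $i,j$. Summation by parts then gives, for every $M$,
\begin{equation}\label{e:fourier}
Q(z-z')=\int\check Q(\theta)e_\theta(z)e_{-\theta}(z')\,d\theta,\qquad |\check Q(\theta)|\lesssim\ell^2(1+\ell\|\theta\|)^{-M}.
\end{equation}
In particular $\int|\check Q(\theta)|(1+\ell\|\theta\|)^Md\theta\lesssim\ell^{-1}$. By \eqref{e:heat}, $K_\ell-K_{\ell'}$ is an $\ell$-kernel for $\ell/2\le\ell'\le\ell$.

\subsection{Smoothing the nonlinearity}

Since $s\ge c$, we can write $X=Y+U$. Here $U$ is a field of independent centred Gaussians with small positive variance, and $Y$ is an independent Gaussian field with spectral density $s_Y=s-\mathrm{const}\ge0$. If $F$ has all Gaussian moments, set $\bar F(y)=\E F(y+U(0))$. Differentiating the Gaussian density shows that $\bar F$ is smooth and that each $\bar F^{(n)}(Y(0))$ has all moments. The field $Y^{\diamond n}=\bar H_n(Y)$ is the $n$-th Wick power of $Y$.

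For $F=\sum b_qH_q$ we have $\sm_F(u):=\E F(X(0)+u)=\E\bar F(Y(0)+u)=\sum b_qu^q$. Hence
\begin{equation}\label{e:rank}
\E\bar f^{(n)}(Y(0))=0\quad(n<d),\qquad \E\bar H_j^{(n)}(Y(0))=n!\,\mathbf 1_{n=j}.
\end{equation}
The Hermite expansion also gives
\begin{equation}\label{e:cov}
\E[F(X(0)+u)\tilde F(X(z)+u)]=\sum_{j\ge0}\frac{\rho(z)^j}{j!}\sm_F^{(j)}(u)\sm_{\tilde F}^{(j)}(u).
\end{equation}

\subsection{A Breuer--Major inequality for local functionals}

A \emph{functional} is a smooth function of finitely many values of $Y$, all of whose derivatives have all moments. We write $D^nF[h_1,\dots,h_n]$ for its derivative in the directions $h_i:\Z^2\to\mathbb C$. For $\iota=(j,w)$ with $j\ge0$ and $w\in\Z^2$, set
\[
h_\iota=2^{-j(3+\beta)/2}\chi_{2^j}(\cdot-w).
\]

\begin{lemma}\label{l:poincare}
Every functional satisfies $\|F-\E F\|_p^2\lesssim\sum_\iota\|DF[h_\iota]\|_p^2$.
\end{lemma}
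\begin{proof}
The lattice Fourier transform of $\chi_\ell$ has modulus $\gtrsim\ell^3$ where $\ell\|\theta\|\le1$, and it equals one for $\ell=1$. Hence $\sum_j2^{-j(3+\beta)}|\hat\chi_{2^j}(\theta)|^2\gtrsim\|\theta\|^{\beta-3}\gtrsim s_Y(\theta)$. By Parseval's identity, $\E|Y(g)|^2\lesssim\sum_\iota|\langle g,h_\iota\rangle|^2$ for finitely supported $g$. The Gaussian $L^p$ Poincar\'e inequality \cite{Pis} bounds $\|F-\E F\|_p$ by a constant times the $L^p$ norm of $(\E|Y(g)|^2)^{1/2}$ evaluated at $g=DF$. Minkowski's inequality concludes the proof.
\end{proof}

We use two kinds of directions: arbitrary ones that are smooth at scale $\ell$, and the $h_\iota$. Define
\[
[F]_{\ell;q,m,p}^2=\sup_{|h_1|_\ell,\dots,|h_q|_\ell\le\ell^{-\beta/2}}\ \sum_{\iota_1,\dots,\iota_m}\big\|D^{q+m}F[h_1,\dots,h_q,h_{\iota_1},\dots,h_{\iota_m}]\big\|_p^2 .
\]
We write $F=\cO_\ell(A)$ if $[F]_{\ell;q,m,p}\le C_{q,m,p}A$ for all $q,m,p$. In particular, this implies $\|F\|_p\lesssim A$. The Leibniz rule and H\"older's inequality give
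\begin{equation}\label{e:product}
\cO_\ell(A)\,\cO_\ell(A')=\cO_\ell(AA').
\end{equation}
Also $\cO_\ell(A)$ implies $\cO_L(A)$ for $L\ge\ell$. Since $\sum_\iota h_\iota(0)^2<\infty$, we have $\bar F(Y(z))=\cO_1(1)$.

\begin{lemma}[Summation lemma]\label{l:sum}
Let $1\le\ell\le L$. Let $B$ range over boxes of size $\ell$ that are centred on $\ell^2\Z\times\ell\Z$ and lie in a box of size $CL$. Let $F_B=\cO_\ell(1)$ depend only on $Y$ in $CB$. Suppose that for each $n\ge0$ with $n\beta\le3$ there is $\vartheta_n\ge0$ such that
\begin{equation}\label{e:gain}
|\E D^nF_B[h_1,\dots,h_n]|\lesssim(\ell/\ell')^{\vartheta_n}\prod_{i=1}^n\ell^{\beta/2}|h_i|_{\ell'},\qquad \ell\le\ell'\le L .
\end{equation}
Let $\nu\le3/2$ satisfy $\nu\le\vartheta_n+n\beta/2$ for these $n$, with strict inequality if $\nu=3/2$. Then
\[
F:=\sum_BF_B=\cO_L\big((L/\ell)^{3-\nu}\big).
\]
\end{lemma}

Note that \eqref{e:gain} always holds with $\vartheta_n=0$.

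\begin{proof}
Fix $q,m$ and $h_1,\dots,h_q$ with $|h_i|_L\le L^{-\beta/2}$, and let $n=q+m$. For $\boldsymbol\iota=(\iota_1,\dots,\iota_m)$ with $\iota_i=(j_i,w_i)$, set
\[
T_B(\boldsymbol\iota)=D^nF_B[h_1,\dots,h_q,h_{\iota_1},\dots,h_{\iota_m}],\qquad \ell_i=\max(2^{j_i},\ell),\qquad \ell_*=\min(\ell_1,\dots,\ell_m,L).
\]
By locality, $T_B(\boldsymbol\iota)\ne0$ for at most $C(\ell_*/\ell)^3$ boxes $B$.

Fix $B$ and the values $\ell_1,\dots,\ell_m$. If $\ell_i>\ell$, only $O(\ell_i^3)$ values of $w_i$ contribute, and each has $\ell^{\beta/2}|h_{\iota_i}|_{\ell_*}\lesssim\ell_i^{-3/2}(\ell/\ell_i)^{\beta/2}$. We treat these $h_{\iota_i}$ as directions of the first kind, and sum the other $\iota_i$ inside the seminorm. This gives
\[
\sum_{\boldsymbol\iota}\|T_B(\boldsymbol\iota)\|_p^2\lesssim(\ell/L)^{q\beta}\prod_i(\ell/\ell_i)^\beta .
\]
The sum of the right side over the $\ell_i$ with given $\ell_*$ is $O((\ell/\ell_*)^{n\beta})$. Now apply Cauchy--Schwarz to the non-zero terms in $\sum_B$, and note that there are $O((L/\ell)^3)$ boxes in all. We obtain
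\begin{equation}\label{e:high}
[F]^2_{L;q,m,p}\lesssim(L/\ell)^3\sum_{\ell_*}(\ell_*/\ell)^{3-n\beta},
\end{equation}
where $\ell_*$ runs over $\ell$, $L$ and the powers of two between them. If $n\beta>3$, this is $O((L/\ell)^3)$, which suffices.

Let $n\beta\le3$, and repeat the argument with $\E T_B$ in place of $T_B$. If $\ell_*>\ell$, all directions are of the first kind and smooth at scale $\ell_*$. So \eqref{e:gain} with $\ell'=\ell_*$ gives an extra factor $(\ell/\ell_*)^{2\vartheta_n}$. If $\ell_*=\ell$, this factor is one. Thus
\[
\sum_{\boldsymbol\iota}\Big|\E\sum_BT_B(\boldsymbol\iota)\Big|^2\lesssim(L/\ell)^3\sum_{\ell_*}(\ell_*/\ell)^{3-n\beta-2\vartheta_n}\lesssim(L/\ell)^{6-2\nu}.
\]
Lemma~\ref{l:poincare}, applied to each $\sum_BT_B(\boldsymbol\iota)$, yields $[F]^2_{L;q,m,p}\lesssim(L/\ell)^{6-2\nu}+[F]^2_{L;q,m+1,p}$. After finitely many iterations \eqref{e:high} applies.
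\end{proof}

Take $\ell=1$ and use \eqref{e:rank}. For bounded $\phi$ supported in a box of size $CL$, we get
\begin{equation}\label{e:level1}
\bar f(Y)(\phi)=\cO_L(L^{3/2}),\qquad Y^{\diamond n}(\phi)=\cO_L(L^{3-n\beta/2})\quad(n\beta<3).
\end{equation}

\section{Tightness}\label{s:tight}

\subsection{Tightness result}

We absorb $C_\eps$ into the energy. That is, we subtract $\gamma_{k,0}$ from $f_k$ for $k=2,3$ and add the term $\lambda^4f_4$ with $f_4=-c_\eps$. We keep the notation $Z$, $\sH_\lambda$, $F_k$. Expansions in powers of $\lambda$ are taken with $c_\eps$ fixed. Set
\[
V_k=\lambda^kF_k(X),\qquad \bar V_k=\lambda^k\bar F_k(Y),\qquad \eta_k=V_k-\bar V_k,
\]
and let $V,\bar V,\eta$ be their formal sums over $k\ge1$. Expanding the product of the weights gives
\[
Z=(1+V)G,\qquad G=\sum_{m\ge0}P(VP)^m .
\]
Define $\bar Z$ and $\bar G$ likewise from $\bar V$. A superscript $k$ denotes the part of degree $k$, including its factor $\lambda^k$. Degree by degree, $Z$ and $\bar Z$ satisfy Chen's relation
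\begin{equation}\label{e:chen}
Z(z,z')=\sum_yZ(z,(u,y))Z((u,y),z'),\qquad t'<u<t .
\end{equation}

We need an exponent $a$ such that, for every $k\ge2$,
\begin{equation}\label{e:a}
2-ka<\min(\tfrac32,1+\tfrac\beta2),\qquad 2-ka<\tfrac{n\beta}2\quad\text{for all }n\notin\cR_k .
\end{equation}
This holds at $a=\frac12$, and hence for $a$ near $\frac12$. It implies $5a>2$. We fix such an $a$, with $a<\frac12$ if $\alpha=\frac12$, and with $\frac12<a\le\alpha$ otherwise. Put $\mu_\ell=(\eps\ell)^a$. For any fixed $R$,
\begin{equation}\label{e:mu}
\lambda\ell^{1/2}\lesssim\mu_\ell,\qquad 1\le\ell\le R/\eps .
\end{equation}

\begin{theorem}\label{t:moments}
One can choose $c_\eps$ with $\lambda^4|c_\eps|\lesssim\mu_1^4$ such that the following holds for all $k,p,A,R$. If $1\le\ell=\sqrt{t-t'}\le R/\eps$, then
\begin{equation}\label{e:point}
\|Z^k(z,z')\|_p\lesssim\mu_\ell^k\,\se_A(z-z').
\end{equation}
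If also $\|z-\tilde z\|+\|z'-\tilde z'\|\le\delta\ell$ with $\delta\le\frac14$, then, for an absolute constant $\kappa>0$,
\begin{equation}\label{e:holder}
\|Z^k(z,z')-Z^k(\tilde z,\tilde z')\|_p\lesssim\delta^\kappa\mu_\ell^k\,\se_A(z-z').
\end{equation}
Both bounds hold for $\bar Z$, and \eqref{e:point} holds for $G$ and $\bar G$.
\end{theorem}

The proof occupies Sections~\ref{s:flow}--\ref{s:proofmom}. By Kolmogorov's criterion, the theorem makes each rescaled term $\cZ^k_\eps$ tight in $C(\R^4_\uparrow)$. It also controls their sum.

\begin{proposition}[Resummation]\label{p:resum}
For compact $\mathcal K\subset\R^4_\uparrow$, the random variables $\sup_k2^k\sup_{\mathcal K}|\cZ_\eps^k|$ are tight as $\eps\to0$.
\end{proposition}

\begin{proof}
For complex $\varsigma$, the entire function $Z_\varsigma=\sum_k\varsigma^kZ^k$ is the partition function with $\varsigma\lambda$ in place of $\lambda$. By Cauchy's estimate it suffices to bound $Z_\varsigma$ uniformly over $|\varsigma|\le2$. By stationarity we may work in the region
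\[
\Lambda=\{0\le t\le R\eps^{-2},\ |x|\le R/\eps+t\}.
\]
A walk started in $\Lambda$ stays there until time $R\eps^{-2}$, so \eqref{e:chen} holds for kernels restricted to $\Lambda$. Write $T=t-t'$ and $\tau=\eps^2T$. Choose $\kappa$ so that $b=a/2-2\kappa>1/5$.

\emph{Step 1: A good event.} For dyadic $\ell$, cover the pairs $(z,z')$ with $T\in[\ell^2,4\ell^2)$ by products of two boxes whose size is a small multiple of $\ell$. On each product, \eqref{e:holder} and Kolmogorov's chaining show that $\sup|Z^k|$ obeys the bound \eqref{e:point}. For a unit range of $\eps|x|$ there are $O((\eps\ell)^{-3})$ choices of the first box. Sum the $p$-th moments, with $p$ large, using the arbitrary decay rate in \eqref{e:point} to sum over the second box. It follows that, with probability arbitrarily close to one, there is a deterministic $\sK\ge1$ with
\[
|Z^k(z,z')|\le\sK(1+\eps|x|)^\kappa\tau^{k(a/2-\kappa)}\se_A(z-z'),\qquad 1\le k\le4,\quad z,z'\in\Lambda .
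\]
Since $|\Lambda|\lesssim\eps^{-4}$, we may also assume that $|f(X)|,|f_2(X)|,|f_3(X)|\le\eps^{-\kappa}$ on $\Lambda$. We work on this event.

\emph{Step 2: Operator norms.} Multiply every kernel by $\exp(\eps^3t'|x'|-\eps^3t|x|)$. This preserves \eqref{e:chen}, and the factor is at most $\exp(R\eps|x-x'|-\tau\eps|x|)$. For $I=[t',t]$, regard the new kernels as matrices $Z_I$ (coming from $Z_\varsigma$) and $Z^k_I$, indexed by $(x,x')$. Let $\|\cdot\|_{\rm op}$ be the larger of the maximal absolute row sum and column sum, and let $\|\cdot\|_{\sup}$ be the largest absolute entry. For large $A$ and $1\le k\le4$,
\[
\|Z_I^0\|_{\rm op}\le1+C\sqrt\tau,\qquad \sqrt T\|Z^0_I\|_{\sup}\le C,\qquad \|Z_I^k\|_{\rm op}+\sqrt T\|Z_I^k\|_{\sup}\le C\sK\tau^{kb}.
\]
Let $\sA_I=\sum_{k\le4}\varsigma^kZ_I^k$ and $\sR_I=Z_I-\sA_I$. We claim that $\|\sR_I\|_{\rm op}\le M\tau^{5b}$ for $\tau\le\tau_0$, where $M$ and $\tau_0$ do not depend on $\eps$ or $\varsigma$.

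For $T=1$ this is Taylor's formula for the exponential, because $|\lambda f|\lesssim\eps^{2b}$ and $|\lambda^kf_k|\lesssim\eps^{2bk}$. For $T\ge2$, split $I$ into consecutive intervals $I',I''$ with lengths in $[T/3,2T/3]$. Then
\[
\sR_I=\sR_{I''}Z_{I'}+\sA_{I''}\sR_{I'}+(\sA_{I''}\sA_{I'}-\sA_I),
\]
and the last bracket contains only degrees five to eight. Let $\omega<1$ be the maximum of $y^{5b}+(1-y)^{5b}$ on $[\frac13,\frac23]$. By induction on $T$,
\[
\|\sR_I\|_{\rm op}\le(1+C\sK\tau_0^b+M\tau_0^{5b})\,\omega M\tau^{5b}+C\sK^2\tau^{5b}.
\]
The claim follows by choosing first $M$ large and then $\tau_0$ small.

\emph{Step 3: Pointwise bounds.} Decrease $\tau_0$ so that $\|\sR_I\|_{\rm op}\le\frac14$ and $\|Z_I\|_{\rm op}\le2$. From $Z_I=\sA_{I''}Z_{I'}+\sR_{I''}Z_{I'}$ we get
\[
\|Z_I\|_{\sup}\le C\sK T^{-1/2}+\tfrac14\|Z_{I'}\|_{\sup}.
\]
Since $\sqrt3/4<1$, induction gives $\|Z_I\|_{\sup}\lesssim\sK T^{-1/2}$ for $\tau\le\tau_0$. Longer intervals are products of boundedly many short ones. Finally, the weights are bounded above and below on $\mathcal K$.
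\end{proof}

\subsection{The effective potential}\label{s:flow}

Define
\[
W_\ell=\sum_{m\ge0}\bar V(K_\ell\bar V)^m,\qquad \Phi_\ell=\sum_{m\ge0}(K_\ell\bar V)^m,\qquad \Psi_\ell=\sum_{m\ge0}(\bar VK_\ell)^m .
\]
Each part of fixed degree is a finite sum. The entry $W^k_\ell(z,z')$ vanishes unless $\|z-z'\|\le2k\ell$, and it depends only on $Y$ within that distance of $z$. The same holds for $\Phi$ and $\Psi$. For $\ell\le1$ we have $K_\ell=0$ and $W_\ell=\bar V$. If $Q=K_\ell-K_{\ell'}$, cutting each product at its factors $Q$ gives
\begin{equation}\label{e:flow}
W_\ell=\sum_{m\ge0}W_{\ell'}(QW_{\ell'})^m,\qquad \Phi_\ell=\sum_{m\ge0}\Phi_{\ell'}(QW_{\ell'})^m,\qquad \Psi_\ell=\sum_{m\ge0}(W_{\ell'}Q)^m\Psi_{\ell'} .
\end{equation}
The \emph{running couplings} are
\[
\Gamma_n^k(\ell)=\frac1{n!}\sum_{z'}\E D^nW^k_\ell(0,z')[1,\dots,1].
\]
The points contributing to \eqref{e:gamma} have distinct times. Conditioning on $Y$ therefore shows that $\Gamma^k_n(\ell)=\lambda^k\gamma^\ell_{k,n}$ for $k=2,3$.

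In this subsection we only use that $\mu_\ell=\mu_1\ell^a$ with $a$ as in \eqref{e:a}. All scales lie in an interval $[1,\ell_{\max}]$, possibly infinite. Consider the bound
\begin{equation}\tag{B$_k$}
W^k_\ell(\phi,\psi)=\cO_\ell(\ell\mu_\ell^k)\quad\text{for all $\ell$ and all $\ell$-admissible }(\phi,\psi).
\end{equation}
By \eqref{e:level1}, (B$_1$) holds whenever $\lambda\ell^{1/2}\lesssim\mu_\ell$.

\begin{proposition}\label{p:step}
Let $k\ge2$, and assume \textup{(B$_j$)} for $j<k$.
\begin{enumerate}[label=(\roman*)]
\item For $\ell/2\le\ell'\le\ell$ we have $|\Gamma^k_n(\ell)-\Gamma^k_n(\ell')|\lesssim\ell^{n\beta/2-2}\mu_\ell^k$.
\item Suppose that $\bar V_k(0)=\cO_1(\mu_1^k)$. Then, for $\ell\le L$ and $L$-admissible $(\phi,\psi)$,
\begin{equation}\label{e:local}
W^k_\ell(\phi,\psi)=\sum_{n\in\cR_k}\Gamma^k_n(\ell)Y^{\diamond n}(\phi\psi)+\cO_L\big(L\mu_L^k(\ell/L)^\kappa\big).
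\end{equation}
\item If in addition $|\Gamma^k_n(\ell)|\lesssim\ell^{n\beta/2-2}\mu_\ell^k$ for all $\ell$ and all $n\in\cR_k$, then \textup{(B$_k$)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: An increment at its own scale.} By \eqref{e:flow}, $\Delta=W^k_\ell-W^k_{\ell'}$ is a finite sum of products $W^{k_0}QW^{k_1}\cdots QW^{k_m}$. Here $W=W_{\ell'}$, $m\ge1$, and all $k_i<k$. When such a product is tested against an $\ell$-admissible pair, all lattice points involved lie in a box of size $C\ell$. Let $\tilde\chi$ be a cutoff at scale $\ell$ that equals one there. By \eqref{e:fourier}, the result is
\begin{equation}\label{e:chain}
\int W^{k_0}(\phi,\tilde\chi e_{\theta_1})\,W^{k_1}(\tilde\chi e_{-\theta_1},\tilde\chi e_{\theta_2})\cdots W^{k_m}(\tilde\chi e_{-\theta_m},\psi)\prod_{i=1}^m\check Q(\theta_i)\,d\theta_i .
\end{equation}
Each factor $W^{k_i}$ contributes $\ell\mu_\ell^{k_i}$, and each integral contributes $\ell^{-1}$. By \eqref{e:product},
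\begin{equation}\label{e:incr}
\Delta(\phi,\psi)=\cO_\ell(\ell\mu_\ell^k).
\end{equation}
Let $\delta_n=\Gamma^k_n(\ell)-\Gamma^k_n(\ell')$. By stationarity, $\E D^n\Delta(\phi,1)[1,\dots,1]=n!\,\delta_n\sum_z\phi(z)$. Taking $\phi=\chi_\ell$ proves (i).

\emph{Step 2: An increment at larger scales.} Set $\tilde\Delta=\Delta-\sum_{n\in\cR_k}\delta_nY^{\diamond n}$. By (i) and \eqref{e:level1}, it also satisfies \eqref{e:incr}. By \eqref{e:rank},
\begin{equation}\label{e:cancel}
\E D^n\tilde\Delta(\phi,1)[1,\dots,1]=0\qquad\text{for all finitely supported $\phi$ and all }n\in\cR_k .
\end{equation}
Let $(\phi,\psi)$ be $L$-admissible, and let $(\chi_B)$ be a smooth partition of unity at scale $\ell$. We apply Lemma~\ref{l:sum} to
\[
F_B=(\ell\mu_\ell^k)^{-1}\tilde\Delta(\phi\chi_B,\psi).
\]
Let $z_B$ be a lattice point of $B$, and let $\ell\le L'\le L$. After cutting off to $CB$, the function $h-h(z_B)$ has $|\cdot|_\ell$-norm $O((\ell/L')|h|_{L'})$. Replace $\psi,h_1,\dots,h_n$ one at a time by their values at $z_B$. By \eqref{e:cancel} only the errors remain, so \eqref{e:gain} holds with $\vartheta_n=1$ for $n\in\cR_k$.

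If $0\in\cR_k$, we can do better for $n=0$. The kernel $\E\tilde\Delta(z,z')$ is a function of $z-z'$ that is even in space and has sum zero. It therefore annihilates affine functions of $x'$. Subtracting also the linear term $(x-x_B)\nabla_x\psi(z_B)$ from $\psi$ gives $\vartheta_0=2$. For $n\notin\cR_k$ we take $\vartheta_n=0$.

By \eqref{e:a}, the lemma applies with some $\nu>2-ka$. With $\kappa=\nu+ka-2>0$, it gives
\[
\tilde\Delta(\phi,\psi)=\cO_L\big(\ell\mu_\ell^k(L/\ell)^{3-\nu}\big)=\cO_L\big(L\mu_L^k(\ell/L)^\kappa\big).
\]

\emph{Step 3: Summing over scales.} The kernel $W^k_\ell$ is the sum of $\bar V_k$ and the increments at the scales $2^{-i}\ell>1$. The term $\bar V_k$ satisfies \eqref{e:incr} at scale one by hypothesis, so Step 2 applies to it as well. Summing the geometric series gives (ii). Part (iii) follows from (ii) with $\ell=L$ and from \eqref{e:level1}.
\end{proof}

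\subsection{The renormalisation constants}

\begin{lemma}\label{l:coef}
There is $\beta_0<\beta$ such that, for $k=2,3$ and $n\in\cR_k$, the limit $\gamma_{k,n}$ exists and
\begin{equation}\label{e:rate}
|\gamma^\ell_{k,n}-\gamma_{k,n}|\lesssim\ell^{k/2-2+n\beta_0/2}.
\end{equation}
Adding $H_j$ to $f_k$, with $j\in\cR_k$, adds one to $\gamma_{k,j}$ and leaves all other coefficients unchanged.
\end{lemma}

\begin{proof}
Adding $H_j$ to $f_k$ adds $u^j$ to $\gamma_k^\ell(u)$. For $k=2$ it also changes $\gamma_3^\ell(u)$, by a finite linear combination of terms $\E[f(X(0)+u)H_j(X(z)+u)]$. By \eqref{e:cov} these are $O(u^{d-j})$. Since $d-j>3/\beta-2/\beta\ge n$ for $n\in\cR_3$, they do not affect $\gamma^\ell_{3,n}$.

Choose $\beta_0<\beta$ so close to $\beta$ that $d\beta_0>3$ and the sets $\cR_k$ are unchanged. Assumption (A1) also holds with $\beta_0$. Apply Proposition~\ref{p:step} with $\beta_0$, $\lambda=1$, $\mu_\ell=\ell^{1/2}$ and $\ell_{\max}=\infty$. For $k=2$, part (i) bounds the increments of $\gamma^\ell_{2,n}$ by $\ell^{-1+n\beta_0/2}$. This is a negative power of $\ell$, which proves \eqref{e:rate} for $k=2$.

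Now subtract $\sum_{n\in\cR_2}\gamma_{2,n}H_n$ from $f_2$. This does not change $\gamma^\ell_{3,n}$ for $n\in\cR_3$, and part (iii) then gives (B$_2$). Part (i) for $k=3$ bounds the increments of $\gamma^\ell_{3,n}$ by the negative power $\ell^{-1/2+n\beta_0/2}$, which completes the proof.
\end{proof}

In particular, absorbing $C_\eps$ has made $\gamma_{2,0}=\gamma_{3,0}=0$ without changing the other coefficients. We return to $\mu_\ell=(\eps\ell)^a$ and $\ell_{\max}=R/\eps$. If $\alpha>\frac12$, we set $c_\eps=0$. If $\alpha=\frac12$, we define $c_\eps$ by
\begin{equation}\label{e:c4}
\Gamma_0^4(1/\eps)=0 .
\end{equation}
This is possible because $c_\eps$ enters $\Gamma_0^4$ only through the additive term $-\lambda^4c_\eps$.

\begin{proposition}\label{p:allk}
We have $\lambda^4|c_\eps|\lesssim\mu_1^4$. For every $k\ge2$, the hypotheses and conclusions of Proposition~\ref{p:step} hold.
\end{proposition}

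\begin{proof}
The bound (B$_1$) follows from \eqref{e:mu}. Let $k\in\{2,3\}$ and $n\in\cR_k$. By \eqref{e:rate} and \eqref{e:mu},
\[
|\Gamma^k_n(\ell)|\lesssim\lambda^k|\gamma_{k,n}|+\ell^{n\beta/2-2}\mu_\ell^k .
\]
If $\gamma_{k,n}\ne0$, then $k\alpha\ge2-n\beta/2$. In that case $\lambda^k\lesssim(\eps\ell)^{k\alpha}\ell^{-k\alpha}\lesssim\mu_\ell^k\ell^{n\beta/2-2}$. This gives (B$_2$) and (B$_3$).

Next, $\cR_4=\{0\}$, and the increments of $\Gamma_0^4$ are $O(\eps^{4a}\ell^{4a-2})$. If $\alpha>\frac12$, then $4a>2$, and we sum them upwards from $\Gamma^4_0(1)=O(\lambda^4)$. If $\alpha=\frac12$, then $4a<2$, and we sum them starting from \eqref{e:c4}. In both cases $|\Gamma^4_0(\ell)|\lesssim\ell^{-2}\mu_\ell^4$. At $\ell=1$ this gives $\lambda^4|c_\eps|\lesssim\mu_1^4$, so $\bar V_k(0)=\cO_1(\mu_1^k)$ for every $k$. Hence (B$_4$) holds. For $k\ge5$ the set $\cR_k$ is empty, and (B$_k$) follows by induction.
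\end{proof}

\subsection{Proof of Theorem~\ref{t:moments}}\label{s:proofmom}

\emph{Step 1: The end factors.} We claim that
\begin{equation}\label{e:Phi}
\|(\Phi^k_\ell\psi)(z)\|_p+\|(\psi\Psi^k_\ell)(z)\|_p\lesssim\mu_\ell^k|\psi|_\ell .
\end{equation}
For $k=0$ both kernels are the identity, and for $k\ge1$ they vanish at $\ell\le1$. By \eqref{e:flow}, an increment of $\Phi^k$ involves only $\Phi^j$ with $j<k$, followed by factors $QW$. As in \eqref{e:chain}, it contributes $O(\mu_\ell^k|\psi|_\ell)$. These bounds are summable over smaller scales. The argument for $\Psi$ is the same.

\emph{Step 2: The kernel $\bar G$.} Let $T=t-t'$ and $L=\max(1,\sqrt{T/(k+1)})$. A product of at most $k+1$ kernels $K_L$ cannot span the time $T$. Put $Q=P(1-\chi_L)\chi(\cdot/2T,0)$, where the last factor depends on time only. Then $P=K_L+Q$ for times up to $T$, and so
\begin{equation}\label{e:G}
\bar G^k(z,z')=\sum_{m\ge0}\big(\Phi_LQ(W_LQ)^m\Psi_L\big)^k(z,z').
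\end{equation}
Use a partition of unity to write $Q=\sum_{j\in\Z}Q_j$, with $Q_j$ supported in $|x-jL|\le L$. By \eqref{e:heat}, $e^{A'|j|}Q_j$ is an $L$-kernel for every $A'$. Consider the term of \eqref{e:G} with pieces $Q_{j_0},\dots,Q_{j_m}$. By \eqref{e:fourier}, (B$_i$) and \eqref{e:Phi}, its $L^p$ norm is $O(L^{-1}\mu_L^ke^{-A'\sum|j_i|})$. It vanishes unless $|x-x'-L\sum j_i|\lesssim L$. Summing over the $j_i$ proves \eqref{e:point} for $\bar G$.

\emph{Step 3: The independent part.} We have
\begin{equation}\label{e:eta}
G=\sum_{m\ge0}\bar G(\eta\bar G)^m .
\end{equation}
Given $Y$, the variables $\eta_j(w)$ are centred and independent across sites. Moreover $\|\eta_j(w)\|_p\lesssim\lambda\mu_1^{j-1}$, since each non-constant monomial in $V_j$ contains a factor $\lambda f$, $\lambda^2f_2$ or $\lambda^3f_3$. Let $g(w_1,\dots,w_m)$ be $Y$-measurable and supported on strictly decreasing times. Iterating the inequalities of Burkholder, Minkowski and H\"older gives
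\begin{equation}\label{e:BDG}
\Big\|\sum_wg(w)\prod_{i=1}^m\eta_{j_i}(w_i)\Big\|_p^2\lesssim\prod_{i=1}^m(\lambda\mu_1^{j_i-1})^2\sum_w\|g(w)\|_{2^mp}^2 .
\end{equation}
Summing first in space and then in time, we also have
\[
\sum_w\se_A(z-w)^2\se_A(w-z')^2\lesssim\sqrt T\,\se_{A/2}(z-z')^2 .
\]
Each factor $\eta_j$ in \eqref{e:eta} thus costs $\lambda T^{1/4}\mu_1^{j-1}\lesssim\mu_\ell\mu_1^{j-1}$. This proves \eqref{e:point} for $G$. It follows for $Z=(1+V)G$ and for $\bar Z$, because $\|V_j(z)\|_p\lesssim\mu_1^j$.

\emph{Step 4: Increments.} By symmetry of the argument we may take $\tilde z'=z'$, and we may assume $\delta\ell\ge1$. Apply \eqref{e:chen} at the time $u=t-\lceil\delta\ell^2\rceil$. By \eqref{e:point}, the terms in which the short factor has positive degree are $O(\delta^{a/2}\ell^{-1}\mu_\ell^k)$. In the remaining term we use
\[
\sum_y|P(z-(u,y))-P(\tilde z-(u,y))|\lesssim\sqrt\delta,
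\]
which follows from \eqref{e:heat}. So the increment is $O(\delta^{a/2}\ell^{-1}\mu^k_\ell)$. Taking the geometric mean with \eqref{e:point} restores the spatial decay and gives \eqref{e:holder}. The same proof applies to $\bar Z$. \qed

\section{Convergence of finite-dimensional distributions}\label{s:fdd}

\begin{theorem}\label{t:fdd}
The limits $\cZ^k$ in \eqref{e:series} exist in every $L^p$. The finite-dimensional distributions of $(\cZ_\eps^k)_{k\ge0}$ converge to those of $(\cZ^k)_{k\ge0}$.
\end{theorem}

We first treat the noises and construct the limit. We then prove convergence for $\bar G$, and finally restore $\eta$.

\subsection{Convergence of the noises}

Consider the fields
\[
\bar\xi_\eps(\phi)=\eps^{3/2}\bar f(Y)(\phi_\eps),\qquad \xi'_\eps(\phi)=\eps^{3/2}(f(X)-\bar f(Y))(\phi_\eps),\qquad \cX^n_\eps(\phi)=\eps^{3-n\beta/2}Y^{\diamond n}(\phi_\eps).
\]

\begin{lemma}\label{l:noise}
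The fields $\bar\xi_\eps$, $\xi'_\eps$ and, under \textup{(A3)}, the fields $\cX_\eps^n$ with $1\le n<3/\beta$ converge jointly in finite-dimensional distributions to $\bar\xi$, $\xi'$ and $\cX^{\diamond n}$. Here $\bar\xi$ and $\xi'$ are white noises whose variances add up to $\sigma^2$, and $\bar\xi,\xi',\cX$ are independent.
\end{lemma}

\begin{proof}
The convergence of $\bar\xi_\eps$ is Theorem~\ref{t:BM} for $Y$. That theorem is usually stated for cubes, but its proof by the fourth moment theorem \cite[Ch.~7]{NP} applies to our boxes $B$. Indeed, the $j$-th contraction in chaos $q\ge d$ has squared norm at most $C|B|^{-1}\sum_{B-B}|\rho_Y|^j\sum_{B-B}|\rho_Y|^{q-j}$. This tends to zero because $\rho_Y\in\ell^q$ implies $\sum_{B-B}|\rho_Y|^j=o(|B|^{1-j/q})$ for $0<j<q$.

Given $Y$, the sum $\xi'_\eps(\phi)$ has independent centred terms. Its conditional variance converges in $L^2$ to a constant, since $\rho_Y(z)\to0$ at infinity. Lyapunov's theorem then gives a white noise limit that is independent of all limits of $Y$-measurable variables. The two variances add up to $\sigma^2$ because the two fields are uncorrelated.

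For $\cX^n_\eps$ we follow Dobrushin and Major \cite{DM}. Represent all the rescaled fields by one Hermitian white noise in frequency space. Then $\cX^n_\eps(\phi)$ is the multiple integral of $\hat\phi^\eps(\theta^1+\dots+\theta^n)\prod_is_\eps(\theta^i)^{1/2}$. Here $s_\eps(\theta)=\eps^{3-\beta}s_Y(\eps^2\theta_0,\eps\theta_1)$ on the rescaled torus, and $\hat\phi^\eps$ is the periodisation of $\hat\phi$. We have $s_\eps\to s_\infty$ almost everywhere and $s_\eps\lesssim\|\theta\|^{\beta-3}$. The $n$-fold convolution of this bound is $O(\|\theta\|^{n\beta-3})$, which is locally integrable and vanishes at infinity. So the main term of the periodisation converges in $L^2$ by dominated convergence, and its translates contribute $o(1)$. The limit is $\cX^{\diamond n}(\phi)$.

It remains to show that $\bar\xi$ and $\cX$ are independent. Split $Y=Y_<+Y_>$ into independent parts with frequencies $\|\theta\|\le\delta$ and $\|\theta\|>\delta$. For fixed $\delta$, the previous argument shows that replacing $Y$ by $Y_<$ changes $\cX^n_\eps(\phi)$ by $o(1)$ in $L^2$. For $q\ge d$, the variance of $\eps^{3/2}(Y^{\diamond q}-Y_>^{\diamond q})(\phi_\eps)$ is at most $C\sum_z|\rho_Y^q-\rho_{Y_>}^q|$. This tends to zero with $\delta$, because $\rho_{Y_>}\to\rho_Y$ in $\ell^d$ by Hausdorff--Young. Truncating the Hermite expansion of $\bar f$, we see that $\bar\xi_\eps(\phi)$ is approximated in $L^2$, uniformly in $\eps$, by functions of $Y_>$.
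\end{proof}

Write $F_\eps\leadsto F$ if $F$ is a measurable function of the limiting noises and $F_\eps$ converges in law to $F$ jointly with the noises. Such an $F$ can be approximated in probability by continuous functions of finitely many noise coordinates. The same functions of the discrete noises then approximate $F_\eps$. Consequently, finitely many relations $\leadsto$ always hold jointly. The relation is preserved by sums and products, and by approximations whose errors are small in probability as $\eps\to0$.

\subsection{The limiting equation}

In this subsection $\zeta_1$ may be any multiple of white noise independent of $\cX$, with $\zeta_1=0$ if $\alpha>\frac12$. Define $\cW_{\delta,r}$, $\varPhi_{\delta,r}$, $\varPsi_{\delta,r}$ and $\cG_\delta$ like their lattice versions, replacing $\bar V_k$, $P$, $K_\ell$ by $\zeta_k$, $\cP_\delta$, $\cP_\delta\chi_r$. All kernels are now smooth, so these objects are well defined and satisfy \eqref{e:flow} and \eqref{e:G}. Test function norms are defined with derivatives in place of differences.

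\begin{proposition}\label{p:limit}
For $r\le R$, these objects satisfy the $L^p$ bounds in \textup{(B$_k$)}, \eqref{e:Phi} and \eqref{e:point}, uniformly in $\delta$, with $r$ and $r^a$ in place of $\ell$ and $\mu_\ell$. They converge in every $L^p$ as $\delta\to0$. The limits $\cW_r,\varPhi_r,\varPsi_r,\cG$ satisfy \eqref{e:flow} and \eqref{e:G}, read in the form \eqref{e:chain}. For fixed $\phi,\psi\in C_c^\infty$ and $k\ge2$,
\begin{equation}\label{e:contlocal}
\Big\|\cW^k_r(\phi,\psi)-\mathbf 1_{k\le3}\,\zeta_k(\phi\psi)-g_k(r)\int\phi\psi\Big\|_p\lesssim r^\kappa .
\end{equation}
Here $g_k=0$ unless $\alpha=\frac12$ and $k=4$, and $g_4(1)=0$. If $\alpha=\frac12$ and $2\le k\le4$, then $\E\cW^k_r(\phi,1)=g_k(r)\int\phi$.
\end{proposition}

\begin{proof}
For $k\le3$ and $r$-admissible pairs, $\|\zeta_k(\phi\psi)\|_p\lesssim r^{1+k\alpha}\lesssim r^{1+ka}$. We proceed by induction on $k$. As in \eqref{e:chain}, the increment $\Delta=\cW^k_{\delta,r}-\cW^k_{\delta,r/2}$ is $O(r^{1+ka})$ on $r$-admissible pairs, and it converges as $\delta\to0$. We claim that on $r'$-admissible pairs, with $r'\ge r$,
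\begin{equation}\label{e:contgain}
\|\Delta(\phi,\psi)\|_p\lesssim(r')^{1+ka}(r/r')^\kappa,
\end{equation}
after subtracting a constant potential in the single case $\alpha=\frac12$, $k=4$.

If $ka>2$, the triangle inequality over $(r'/r)^3$ boxes proves the claim. If $\alpha>\frac12$ and $k\le3$, then $\Delta=0$. It remains to treat $\alpha=\frac12$ and $2\le k\le4$.

The smooth kernels vanish at non-positive times. Given $\cX$, every product containing $\zeta_1$ is therefore a centred iterated It\^o integral. Split $\Delta-\E[\Delta\,|\,\cX]$ into boxes of size $r$. Given $\cX$, the pieces are centred and have dependence range $O(r)$. Their sum thus has $L^p$ norm $O((r'/r)^{3/2}r^{1+ka})$, which suffices since $ka>\frac12$.

The conditional expectation $\E[\Delta\,|\,\cX]$ vanishes for $k\le3$. For $k=4$ it equals $\zeta_2\cQ\zeta_2$, where $\cQ=\cP_\delta(\chi_r-\chi_{r/2})$ and $\zeta_2$ is zero or a multiple of $\cX^{\diamond n}$ with $n\beta=2$. Subtract from it the constant $\E[\zeta_2\cdot(\cQ*\zeta_2)]$, which is $O(1)$. Apply Lemma~\ref{l:sum} to the lattice version of this difference, built from $Y^{\diamond n}$ and the sampled kernel $\cQ$. As in Step 2 of Proposition~\ref{p:step}, we may take $\vartheta_0=1$, $\vartheta_j=0$ for $j\ge1$, and $\nu=\beta/2$. Lemma~\ref{l:noise} and Fatou's lemma then give the bound $(r')^3(r/r')^{\beta/2}$ in the continuum. This proves \eqref{e:contgain}.

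By the choice of $\zeta_4$, the subtracted constants at scales up to $r$, together with $\zeta_4$, add up to
\[
\E\big[\zeta_2\cdot\big((\cP_\delta(\chi_r-\chi_1))*\zeta_2\big)\big]=O(1+|\log r|)=O(r^{4a-2}).
\]
For small $\delta$ this does not depend on $\delta$, and we call it $g_4(r)$. Summing \eqref{e:contgain} over the scales $2^{-i}r$ and using dominated convergence proves the assertions about $\cW^k$. Steps 1 and 2 of Section~\ref{s:proofmom}, again with dominated convergence, give those about $\varPhi$, $\varPsi$ and $\cG$.
\end{proof}

With $\zeta_1$ as in \eqref{e:zeta}, this proves the existence of $\cZ^k=\cG^k$.

\subsection{Convergence of the effective potential}

We now apply Proposition~\ref{p:limit} with $\bar\zeta_1=\mathbf 1_{\alpha=1/2}\hat\lambda\bar\xi$ in place of $\zeta_1$, and mark the resulting objects with a bar.

\begin{proposition}\label{p:conv}
For all $k\ge1$, $r>0$ and $\phi,\psi\in C_c^\infty$,
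\begin{equation}\label{e:Wconv}
\eps W^k_{r/\eps}(\phi_\eps,\psi_\eps)\leadsto\bar\cW^k_r(\phi,\psi).
\end{equation}
For all $k\ge0$, if the rescaled lattice points $z_\eps,z'_\eps$ converge to $(z,z')\in\R^4_\uparrow$, then $\eps^{-1}\bar G^k(z_\eps,z_\eps')\leadsto\bar\cG^k(z,z')$.
\end{proposition}

\begin{proof}
For $k=1$, \eqref{e:Wconv} follows from Lemma~\ref{l:noise}. Let $k\ge2$ and assume \eqref{e:Wconv} in lower degrees.

\emph{Step 1: Increments.} Rescale the frequencies in \eqref{e:chain}. By the local limit theorem, the weights $\check Q$ converge to their continuum versions, and by \eqref{e:fourier} they decay rapidly, uniformly in $\eps$. By (B$_j$) for $j<k$, the other factors are polynomially bounded and locally Lipschitz in the frequencies, in every $L^p$. So the integral is uniformly approximated by Riemann sums. The induction hypothesis gives, for all fixed $r,r'>0$,
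\begin{equation}\label{e:incconv}
\eps(W^k_{r/\eps}-W^k_{r'/\eps})(\phi_\eps,\psi_\eps)\leadsto(\bar\cW^k_r-\bar\cW^k_{r'})(\phi,\psi).
\end{equation}
The expectations converge too, by uniform integrability.

\emph{Step 2: The local terms with $n\ge1$.} In \eqref{e:local} with $\ell=r/\eps$, these terms are, after multiplication by $\eps$,
\[
\lambda^k\eps^{n\beta/2-2}\gamma^{r/\eps}_{k,n}\,\cX^n_\eps(\phi\psi).
\]
The last factor is bounded in $L^p$ by \eqref{e:level1}. By \eqref{e:rate}, replacing $\gamma^{r/\eps}_{k,n}$ by $\gamma_{k,n}$ costs $O(\eps^{n(\beta-\beta_0)/2})$ for fixed $r$. Furthermore, $\lambda^k\eps^{n\beta/2-2}\gamma_{k,n}$ tends to $\hat\lambda^k\gamma_{k,n}$ if $(k,n)\in\cM$, and to zero otherwise. The sum of these terms therefore converges, in the sense of $\leadsto$, to $\mathbf 1_{k\le3}\zeta_k(\phi\psi)$.

\emph{Step 3: The constant term.} For $k\le4$, this term is $\eps^{-2}\Gamma^k_0(r/\eps)$ times a Riemann sum for $\int\phi\psi$. We claim that
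\begin{equation}\label{e:const}
\lim_{r\to0}\limsup_{\eps\to0}|\eps^{-2}\Gamma^k_0(r/\eps)-g_k(r)|=0 .
\end{equation}
For $k=2,3$, \eqref{e:rate} gives
\begin{equation}\label{e:G0}
|\eps^{-2}\Gamma_0^k(r/\eps)|\lesssim(\lambda\eps^{-1/2})^kr^{k/2-2}.
\end{equation}
Suppose that $\alpha>\frac12$. Then \eqref{e:G0} tends to zero with $\eps$, and $|\eps^{-2}\Gamma^4_0(r/\eps)|\lesssim r^{4a-2}$ with $4a>2$. This proves \eqref{e:const}.

Suppose that $\alpha=\frac12$. Take expectations in \eqref{e:incconv}, with $\psi=1$ on a large set. We obtain
\[
\eps^{-2}\big(\Gamma^k_0(r/\eps)-\Gamma^k_0(r'/\eps)\big)\to g_k(r)-g_k(r').
\]
For $k=4$, take $r'=1$ and use \eqref{e:c4}. For $k=2,3$, let $r'\to\infty$ and use \eqref{e:G0}. This again proves \eqref{e:const}.

\emph{Step 4: Conclusion.} Write $W^k_{r/\eps}=W^k_{r'/\eps}+(W^k_{r/\eps}-W^k_{r'/\eps})$ with $r'$ small. By \eqref{e:local}, the first term, tested and multiplied by $\eps$, differs from its local part by $O((r')^\kappa)$ in $L^p$. Steps 2 and 3 match this local part with the one in \eqref{e:contlocal}. The second term converges by \eqref{e:incconv}. Letting $r'\to0$ proves \eqref{e:Wconv}.

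For $(\Phi^k_{r/\eps}\psi_\eps)(z_\eps)$, the increments converge by induction as in Step 1. For $k\ge1$, the scales below $r'$ contribute $O((r')^{ka})$ by \eqref{e:Phi}. Hence these variables converge to their continuum versions, and so do those built from $\Psi$. Finally, apply the argument of Step 1 to \eqref{e:G}. The sums over the pieces $Q_j$ converge uniformly in $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fdd}}

Since $\mu_1\to0$, the differences $\eps^{-1}(Z^k-G^k)$ and $\eps^{-1}(\bar Z^k-\bar G^k)$ tend to zero in $L^p$ at macroscopic time separations. In \eqref{e:eta}, a factor $\eta_j$ costs $O(\lambda\eps^{-1/2}\mu_1^{j-1})$. So the terms containing some $\eta_j$ with $j\ge2$ vanish in the limit. If $\alpha>\frac12$, all terms containing $\eta$ vanish, and Proposition~\ref{p:conv} finishes the proof.

Let $\alpha=\frac12$. With $w_0=z_\eps$ and $w_{m+1}=z'_\eps$, a remaining term of $\eps^{-1}G^k$ has the form
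\[
\sum_{w_1,\dots,w_m}g_\eps(w)\prod_{i=1}^m\eps\,\eta_1(w_i),\qquad g_\eps(w)=\prod_{i=0}^m\eps^{-1}\bar G^{k_i}(w_i,w_{i+1}),\qquad m+\sum_ik_i=k .
\]
Note that $\eps\eta_1(\phi_\eps)=\lambda\eps^{-1/2}\xi'_\eps(\phi)$. By \eqref{e:BDG} and \eqref{e:point}, we can restrict $w$ to a macroscopic compact set on which all time gaps are bounded below, at the cost of a uniformly small $L^2$ error. On that set $g_\eps$ is asymptotically equicontinuous in $L^p$, by \eqref{e:holder} for $\bar Z$. Using \eqref{e:BDG} again, we can replace $g_\eps$ by its values at finitely many points, multiplied by a fine product partition of unity.

The result is a polynomial in finitely many values of $\eps^{-1}\bar G^{k_i}$ and $\xi'_\eps$. It converges by Lemma~\ref{l:noise} and Proposition~\ref{p:conv}. Removing the approximations gives
\begin{equation}\label{e:last}
\eps^{-1}G^k(z_\eps,z'_\eps)\leadsto\sum_{m\ge0}\big(\bar\cG(\hat\lambda\xi'\bar\cG)^m\big)^k(z,z').
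\end{equation}
Here $\xi'$ has degree one, and the integrals against it are It\^o integrals given $(\bar\xi,\cX)$.

Put $\sigma\xi=\bar\xi+\xi'$. For $\delta>0$, the identity $\cG_\delta=\sum_m\bar\cG_\delta(\hat\lambda\xi'\bar\cG_\delta)^m$ is algebraic, and its integrals against $\xi'$ are It\^o integrals because $\bar\cG_\delta$ is smooth and vanishes at non-positive time differences. By Proposition~\ref{p:limit} and the It\^o isometry, we may let $\delta\to0$ in each degree. The right side of \eqref{e:last} is therefore $\cZ^k(z,z')$. \qed

\subsection{Proof of Theorem~\ref{t:main}}

By Theorems~\ref{t:moments} and~\ref{t:fdd}, each $\cZ^k$ has a continuous version, and $(\cZ^k_\eps)_{k\le M}$ converges in law in $C(\R^4_\uparrow)^{M+1}$ for every $M$. Proposition~\ref{p:resum} and the portmanteau theorem give $\sup_k2^k\sup_{\mathcal K}|\cZ^k|<\infty$ almost surely, for each compact $\mathcal K$. So $\sum_k\cZ^k$ converges locally uniformly. By the same proposition, the tails $\sum_{k>M}\sup_{\mathcal K}|\cZ^k_\eps|$ tend to zero in probability as $M\to\infty$, uniformly as $\eps\to0$. Hence $\cZ_\eps=\sum_k\cZ_\eps^k$ converges in law to $\cZ$. \qed

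\appendix
\section{Proof of Corollary~\ref{c:main}}\label{a:cor}

\emph{The case $\cM=\emptyset$.} The term $\cZ^k$ is then the $k$-fold It\^o integral in the chaos expansion of the stochastic heat equation. Almost surely, the fundamental solution of that equation is continuous and strictly positive on all of $\R^4_\uparrow$ \cite{AJRS}. We may therefore take logarithms in Theorem~\ref{t:main}.

\emph{The case $\alpha>\frac12$.} Take $\lambda=\hat\lambda\eps^\alpha$. Then $\lambda\eps^{-1/2}\to0$, so KPZ universality would give a deterministic limit. Changing $C_\eps$ only multiplies $\cZ_\eps(z,z')$ by a constant. It thus suffices to show that $\cZ(z,z')$ is not deterministic for some $\hat\lambda$.

Let $(k,n)\in\cM$ have minimal $k$. As $\hat\lambda\to0$, the variable $\hat\lambda^{-k}(\cZ-\cP)(z,z')$ converges almost surely to $\gamma_{k,n}\cX^{\diamond n}(\psi)$, where $\psi(w)=\cP(z-w)\cP(w-z')$. The variance of this limit is a positive multiple of $\int|\hat\psi|^2s_\infty^{*n}$. It is positive because $\hat\psi$ is real analytic and not identically zero.

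\emph{Parts \textup{(i)} and \textup{(ii)}.} If $\beta>2$, then $\cR_2=\cR_3=\{0\}$. If $\beta>1$, the only possible obstruction is $\gamma_{2,1}$. For even or odd $f$ and $f_2=0$, the symmetry $X\mapsto-X$ makes $\gamma_2^\ell(u)$ even, so $\gamma_{2,1}=0$. For (ii), compute the coefficients of the usual polymer and set $f_k=-\sum_{n\in\cR_k}\gamma_{k,n}H_n$. By Lemma~\ref{l:coef}, the new coefficients all vanish.

\emph{Part \textup{(iii)}.} For polynomial $f$ and $f_2=0$, formulas \eqref{e:gamma} and \eqref{e:cov} give
\[
\gamma_2^\ell(u)=\sum_{j\ge0}\frac{\sm_f^{(j)}(u)^2}{j!}\Big(\frac12+\sum_zK_\ell(z)\rho(z)^j\Big).
\]
Let $j\ge2$ and $j\beta>2$. We have $P\in\ell^q$ for $q>3$, and $\rho\in\ell^q$ for $q>\max(2,3/\beta)$. By H\"older's inequality, $\Pi_j=\frac12+\sum_zP(z)\rho(z)^j$ converges absolutely. Insert a factor $y^t$ with $y<1$ and pass to Fourier variables. With $w=y\cos^2(\theta_1/2)e^{i\theta_0}$, this gives
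\[
\Pi_j=\lim_{y\uparrow1}\frac12\int_{[-\pi,\pi]^2}s^{*j}(\theta)\frac{1-|w|^2}{|1-w|^2}\,d\theta\ge2\pi^2c>0,
\]
since $s^{*j}\ge c$ and the Poisson kernel has mean one in $\theta_0$.

For $f=H_d+H_{d+1}$ and $\beta\le2$, we find $\gamma_{2,1}=2(d+1)!\,\Pi_d>0$. The pair $(2,1)$ gives the largest possible value in \eqref{e:alpha}, namely $1-\beta/4$.

For $f=H_d$ and $\beta\le1$, we have $d\ge4$ and $(d-1)\beta>2$. We find $\gamma_{2,1}=0$ and $\gamma_{2,2}=d\cdot d!\,\Pi_{d-1}>0$. The pair $(2,2)$ gives the value $1-\beta/2$. For $\beta<1$ this exceeds $(4-\beta)/6$, the largest value available for $k=3$.

At $\beta=2$ and $\beta=1$ respectively, these values equal $\frac12$. Then $\alpha=\frac12$ and $\cM\ne\emptyset$, so \eqref{e:zeta} contains both kinds of noise. \qed

\end{document}
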